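\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bL}{\mathbf L}
\newcommand{\gau}{\mathfrak g}
\newcommand{\Dt}{\nabla_{\!\tau}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}

\title[Rate-dependent dislocation flow without relaxation]{Rate-dependent dislocation flow without relaxation:\\ global existence and partial regularity}
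\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dislocation line moves with a velocity that depends nonlinearly on the force exerted by line tension and stress. We prove that this law has global solutions from arbitrary boundaryless integral $1$-currents, in any codimension and for anisotropic, possibly nonsmooth, convex dissipation potentials of $p$-growth, $1<p<\infty$. The solutions are space-time integral currents and satisfy the flow rule almost everywhere. No Young-measure relaxation and no imposed mass bound is involved. Outside a closed set of times of zero $(1-1/p)$-dimensional Hausdorff measure, every solution consists of finitely many $C^1$ curves and obeys the exact energy-dissipation balance. Both results hold when the lines are coupled to polyconvex large-strain elasto-plasticity, which gives global solutions for a rate-dependent form of the Hudson--Rindler model.
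\end{abstract}

\maketitle

\section{Introduction}

Metals flow plastically because dislocation lines sweep through their crystal lattice, at a speed set by the force that acts on them \cite{BC}. Let $\psi$ be the energy per unit length and $R$ the dissipation potential. A line with tangent $\tau$ and velocity $v$ obeys the \emph{flow rule}
\begin{equation}\label{eq:rule}
\kappa+F\in\partial_vR(\tau,v),
\end{equation}
where the curvature $\kappa$ is the derivative of $D\psi(\tau)$ along the line and $F$ is the Peach--Koehler force. The model case is $|v|^{p-2}v=\kappa+F$. Realistic potentials are anisotropic, and the Peierls stress makes them nonsmooth at $v=0$. Hudson and Rindler \cite{HR} coupled moving dislocations to large-strain elasto-plasticity, describing the motion by currents in space-time \cite{RinBV,BDR}. The first question about such a model is whether it has solutions for all times. Lines form cusps, collide and collapse, and in three dimensions there is no comparison principle.

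In the rate-independent case, energetic solutions were constructed by Rindler \cite{Rin}. For rate-dependent motion, Hudson \cite{Hud} proved existence until the dislocation density blows up, and Fonseca, Ginster and Wojtowytsch \cite{FGW} for short times. Both results assume linear elasticity and add a derivative of the velocity to the dissipation. Flows through singularities are classical for planar curves \cite{Ang} and for the law $v=\kappa$ \cite{AG,Dec,Ilm}.

Recently \v{C}e\v{s}\'ik, Kampschulte and Rindler \cite{CKR} took up the $p$-power dissipation. They showed that it is not lower semicontinuous on space-time integral currents, and passed to Young measures over currents, called varicurrents. For a very general class of energies they obtained varicurrents satisfying an energy-dissipation inequality. Their theory imposes a bound $\gamma$ on the mass of all slices, and this bound also enters the definition of the dual dissipation. It does not provide the flow rule, its energy balance is conditional, and the application to elasto-plasticity is left open.

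This paper shows that for dislocation lines with an elliptic line tension the original problem can be solved as it stands. The proof rests on two facts. First, the points of a line can be labelled so that the energy carried by each label is decreasing in time, up to an exponential factor. This property survives all singularities. Second, the line energy is a convex function of the labelled curve. Together they give a chain rule, which identifies the nonlinear flow rule in a weak limit. They also give a regularity theory in which the equation is never differentiated. This matters because $R$ need not be smooth and, at large strain, $F$ is only measurable in time.

The results are as follows.
\begin{itemize}
\item \textbf{Global existence without relaxation.} From any boundaryless integral $1$-currents there is a global solution (Theorem~\ref{thm:existence}). Its slip trajectories are integral currents whose geometric derivatives satisfy \eqref{eq:rule} almost everywhere (Proposition~\ref{prop:current}). No mass bound is imposed.
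\item \textbf{Partial regularity and energy balance.} For every solution there is a closed set of times $\Sigma$ with $\mathcal H^{1-1/p}(\Sigma)=0$, outside which the dislocations are finitely many $C^1$ curves and the energy-dissipation balance is exact (Theorem~\ref{thm:regularity}).
\item \textbf{Large-strain elasto-plasticity.} Both theorems hold for the coupled system, with a polyconvex elastic energy whose minimizers need not be unique (Theorem~\ref{thm:large}).
\end{itemize}

The closest precedent is Deckelnick's work \cite{Dec} on $v=\kappa$, which constructs a global parametrized weak solution whose singular times have dimension at most $1/2$. Several tools come from elsewhere. The $H^1$ viscosity in the approximation is that of \cite{Hud,FGW}; here it is sent to zero. The use of De Giorgi's inequality and the treatment of non-unique elastic minimizers follow Mielke, Rossi and Savar\'e \cite{MRS13,MRS18}. The convergence of stresses uses an argument of Francfort and Mielke \cite{FM}. The decay lemma is modelled on the monotonicity of the slope along convex gradient flows \cite{AGS}, and the count of singular times is that of Leray and Scheffer \cite{Ler,Sch}.

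Unlike \cite{CKR}, we treat only lines, which move in all of $\R^d$ and interact through a regularized core. Uniqueness is not claimed, and junction reactions are not modelled.

\subsection{The examples of relaxation revisited}
The two mechanisms found in \cite{CKR} are not available to a gradient flow with line tension. A rounded zig-zag with $N$ teeth of fixed angle and length $L$ has total curvature at least $cN$. By H\"older's inequality $\int|\kappa|^q\geq (cN)^qL^{1-q}$, where $q=p/(p-1)$. So a zig-zag lowers the dissipation potential only at an unbounded cost in the dual dissipation. The ``thousand cuts'' create new lines from nothing, which is ruled out by property \ref{L1} below.

\section{Material loops}

\subsection{Notation and preliminaries}

We fix $d\geq2$ and $1<p<\infty$, and write $q=p/(p-1)$ and $\T=\R/\mathbb Z$. The letter $\omega$ denotes a modulus of continuity and $\bar t$ an arbitrary finite time horizon, on which the constants $c,C$ may depend.

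For currents we follow \cite{Fed,RinBV,BDR}. The unit vector in the time direction of $\R^{1+d}$ is $e_0$, and $S(t)$ is the time slice of a locally integral $2$-current $S$. The current satisfies the negligible-criticality condition (NC) if $\|S\|$-almost no tangent plane is purely spatial. Then $\vec S$ is a positive multiple of $(e_0+\frac{D}{Dt}S)\wedge\overrightarrow{S(t)}$, where the \emph{geometric derivative} $\frac D{Dt}S$ is normal to the slice.

A \emph{line tension} is a convex, positively $1$-homogeneous function $\psi$ on $\R^d$ that is positive and $C^2$ away from $0$, with $D^2\psi(\tau)$ positive definite on $\tau^\perp$. On $\Sp=\{\psi=1\}$ the map $D\psi$ is bi-Lipschitz onto its image, and
\begin{equation}\label{eq:psi}
D\psi(\tau)\cdot\tau=1,\qquad 1-D\psi(\tau)\cdot\tau'\geq c|\tau-\tau'|^2\qquad(\tau,\tau'\in\Sp).
\end{equation}
We normalize tangents to lie in $\Sp$ and measure length with $\psi$. This does not change \eqref{eq:rule}: it amounts to dividing $\kappa$, $F$ and $R$ by the value of $\psi$ at the Euclidean unit tangent.

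The line energy of an integral $1$-current is $\Psi(T)=\int\psi(\vec T)\d\|T\|$. By \cite[4.2.25]{Fed}, a boundaryless $T$ is a countable sum of closed Lipschitz curves whose masses add up to that of $T$. Their line energies then add up to $\Psi(T)$. We call this a \emph{cancellation-free decomposition}.

\subsection{Definition of material loops}

We follow the points of a closed line by labels $a\in\T$. Label $a$ carries the energy density $\ell(t,a)$ and is annihilated when this density vanishes.

\begin{definition}[Material loop]
A \emph{material loop} is a triple of Borel maps $X,v\colon[0,\infty)\times\T\to\R^d$ and $\ell\colon[0,\infty)\times\T\to[0,\infty)$ with the following properties, where $L(t)=\int_\T\ell(t,a)\d a$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The function $\ell(0,\cdot)$ is bounded, and for each $\bar t$ there is $\beta\geq0$ with $\ell(t,a)\leq e^{\beta(t-s)}\ell(s,a)$ for $s\leq t\leq\bar t$. Each $X(t,\cdot)$ is Lipschitz, with $\psi(\partial_aX(t,\cdot))\leq\ell(t,\cdot)$ a.e.
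\item\label{L2} For each $\bar t$ we have $\int_0^{\bar t}\!\int|v|^p\ell<\infty$. For all $s\leq t$,
\[
X(t,a)-X(s,a)=\int_s^tv(r,a)\d r\quad\text{for a.e.\ $a$ with }\ell(t,a)>0 .
\]
\item\label{L3} Almost every $t$ with $L(t)>0$ is \emph{good}: there are an absolutely continuous map $\tau(t,\cdot)\colon\T\to\Sp$ and $\kappa(t,\cdot)\in L^q(\ell(t)\d a)$ with
\[
\partial_aX=\tau\ell,\qquad\partial_aD\psi(\tau)=\kappa\ell .
\]
\end{enumerate}
\end{definition}

Thus at a good time $X(t)$ is a closed $W^{2,q}$ curve when parametrized by length. The fields $\tau$ and $\kappa$ are limits of difference quotients with respect to length, so we may take them Borel in $(t,a)$. By \eqref{eq:psi}, $\kappa\cdot\tau=0$. We omit $\mathrm da$ from integrals over $\T$, and write $\|v(t)\|_p$ and $\|\kappa(t)\|_q$ for the norms with weight $\ell(t)$.

By \ref{L1}, $\ell(t,a)-\beta\int_0^t\ell(r,a)\d r$ is nonincreasing in $t$. Hence $L$ has a derivative $\dot L$ almost everywhere, and for $s\leq t\leq\bar t$,
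\begin{equation}\label{eq:mono}
L(t)-L(s)\leq\int_s^t\dot L,\qquad\int|\ell(t)-\ell(s)|\leq L(s)-L(t)+2\beta\int_s^tL .
\end{equation}

\subsection{Kinematics and the chain rule}

The next lemma drives both the existence and the regularity proof. Its last assertion is the subgradient inequality for the line energy. For $s\leq t\leq\bar t$ put
\[
n(s,t)=\int|\ell(t)-\ell(s)|+\int_s^t\|v(r)\|_p^p\d r .
\]

\begin{lemma}[Displacement estimates]\label{lem:kin}
Let $h=t-s$, $U=X(t)-X(s)$ and $n=n(s,t)$. Then
\begin{align}
\|U\|_{L^p(\ell(t))}&\leq Ch^{1/q}n^{1/p},\label{eq:Lp}\\
\|U\|_\infty&\leq C\big(\lambda^{-1/p}h^{1/q}n^{1/p}+\lambda+n\big)\qquad\text{for }0<\lambda\leq L(t).\label{eq:sup}
\end{align}
If $s$ is good, then
\begin{equation}\label{eq:subgrad}
L(s)-L(t)\leq\int\kappa(s)\cdot U\,\ell(t)+C\|\kappa(s)\|_q\|U\|_\infty\,n^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:Lp} follows from \ref{L2}, H\"older's inequality, and $\ell(t)\leq C\ell(r)$ for $r\leq t$.

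Take an arc $J\subset\T$ with $\int_J\ell(t)=\lambda$ that contains a maximum point of $|U|$. Since $|\partial_aU|\leq C\ell(t)+C|\ell(t)-\ell(s)|$, the oscillation of $U$ on $J$ is at most $C(\lambda+n)$. Also $\inf_J|U|\leq\lambda^{-1/p}\|U\|_{L^p(\ell(t))}$. This gives \eqref{eq:sup}.

For good $s$, \eqref{eq:psi} and an integration by parts give
\[
L(t)\geq\int D\psi(\tau(s))\cdot\partial_aX(t)=L(s)-\int\kappa(s)\cdot U\,\ell(s).
\]
Because $|\ell(t)-\ell(s)|\leq C\ell(s)$, we have $\int|\kappa(s)|\,|\ell(t)-\ell(s)|\leq C\|\kappa(s)\|_q\,n^{1/p}$, and \eqref{eq:subgrad} follows.
\end{proof}

\begin{lemma}[One-sided chain rule]\label{lem:chain}
For a.e.\ $s$ it holds that $-\dot L(s)\leq\int\kappa(s)\cdot v(s)\,\ell(s)$.
\end{lemma}

\begin{proof}
Both sides vanish a.e.\ on $\{L=0\}$. Put $V=v\ell^{1/p}\in L^p(0,\bar t;L^p(\T))$. Let $s$ be good, a point of differentiability of $L$, and a Lebesgue point of $V$ and $\|V\|^p$. Then $n(s,s+h)=O(h)$ by \eqref{eq:mono}, and \eqref{eq:sup} with $\lambda=h^{p/(p+1)}$ gives $\|U\|_\infty=O(h^{p/(p+1)})$. Since $\frac p{p+1}+\frac1p>1$, the last term in \eqref{eq:subgrad} is $o(h)$. By \ref{L2} the other term equals
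\[
\int_s^{s+h}\!\!\int\kappa(s)\ell(s)^{1/q}\cdot V(r)\,m_h(r)\d r,\qquad m_h(r)=\frac{\ell(s+h)}{\ell(s)^{1/q}\ell(r)^{1/p}},
\]
with $m_h=0$ where $\ell(s+h)=0$. The factor $m_h$ is bounded. As $r\downarrow s$ we have $\ell(r)\to\ell(s)$ in $L^1$, hence a.e.\ by monotonicity. So $\sup_r|m_h(r)-1|\to0$ a.e.\ on $\{\ell(s)>0\}$. Divide by $h$ and use H\"older's inequality and dominated convergence.
\end{proof}

\section{Existence by viscous approximation}

\subsection{Assumptions on the energy and dissipation}

Let $\mathcal B$ be a finite set of Burgers vectors, each with a line tension $\psi^b$. The lines interact through an internal variable $z$ in a separable Banach space $Z$. The body responds to $z$ with an equilibrium $y$ in a Polish space $Y$, which need not be unique. In Section~\ref{sec:large}, $z$ is the plastic distortion and $y$ the deformation.

\begin{enumerate}[label=(A\arabic*)]
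\item\label{A1} \textbf{Coupling.} The maps $K^b\colon Z\times\R^d\to\operatorname{Lin}(\bigwedge^2\R^d;Z)$ are bounded, and Lipschitz when $z$ is restricted to a bounded set. A closed set $Z_0\subset Z$ is invariant under every equation $\dot z=\sum_b\int K^b(z,x)\d\gamma^b_t(x)$ with finite $2$-vector-valued measures $\gamma_t^b$.
\item\label{A2} \textbf{Dissipation.} The function $R^b(z,x,\tau,v)$ on $Z_0\times\R^d\times\Sp^b\times\R^d$ is convex in $v$, vanishes at $v=0$, and is unchanged when a multiple of $\tau$ is added to $v$. Moreover,
\begin{gather*}
c|v\wedge\tau|^p\leq R^b(z,x,\tau,v)\leq C(1+|v|^p),\\
|R^b(z,x,\tau,v)-R^b(z',x',\tau',v)|\leq\omega\big(\|z-z'\|+|x-x'|+|\tau-\tau'|\big)(1+|v|^p),
\end{gather*}
where $C$ and $\omega$, but not $c$, may depend on a bound for $\|z\|,\|z'\|$.
\item\label{A3} \textbf{Equilibria.} For $t\geq0$ and $z\in Z_0$ a nonempty set $\cG(t,z)\subset Y$ is given. If $(t_n,z_n)\to(t,z)$ and $y_n\in\cG(t_n,z_n)$, then a subsequence of $y_n$ converges to a point of $\cG(t,z)$. On the graph of $\cG$ there are a continuous real function $\pi$ (the external power) and a weakly${}^*$ continuous $Z^*$-valued map $\Xi$ (the stress).
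\item\label{A4} \textbf{Energy.} The energy $\cI\colon[0,\infty)\times Z_0\to\R$ satisfies $\cI\geq-C$ and $\pi\leq C(\cI+C)$ for $t\leq\bar t$, with $C=C(\bar t)$. For $(t,z),(t',z')$ in any bounded set, $\cI,\pi,\Xi$ are bounded, and with $r=|t'-t|+\|z'-z\|$,
\begin{equation}\label{eq:semi}
\cI(t',z')\leq\cI(t,z)+\pi(t,z,y)(t'-t)+\langle\Xi(t,z,y),z'-z\rangle+r\omega(r)\quad\text{for all }y\in\cG(t,z).
\end{equation}
\end{enumerate}

The Peach--Koehler force at $x$ is $F=B^b\tau$, where the antisymmetric matrix $B^b=B^b(t,z,y,x)$ is defined by
\begin{equation}\label{eq:force}
B^b\tau\cdot v=-\big\langle\Xi(t,z,y),K^b(z,x)[v\wedge\tau]\big\rangle .
\end{equation}

\begin{example}[Gradient flows of currents]
Let $\mathcal W(T)=\Psi(T)+\Phi(\langle T,G\rangle)$. Here $G$ is a bounded $Z$-valued $1$-form of class $C^1$ with $\mathrm dG$ bounded and Lipschitz, and $\Phi\geq0$ has a derivative that is uniformly continuous on bounded sets. Take $z=\langle T,G\rangle$, $K=\mathrm dG$, $\cI=\Phi$, $\Xi=D\Phi$, $\pi=0$, and let $Y$ be a point. With $R=\frac1p|v\wedge\tau|^p$ and $\psi=|\cdot|$, this is the gradient flow of $\mathcal W$ for the dissipation of \cite{CKR}. Regularized linear elasticity \cite{Hud} is of this type, with $z\in L^2$ the elastic distortion and one form $G^b$ for each Burgers vector.
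\end{example}

We fix the tangential velocity by the gauge $D\psi(\tau)\cdot v=0$. It is convenient to build this into the potential. Omitting $b$, set
\[
\rho(z,x,\tau,v)=R(z,x,\tau,v)+|D\psi(\tau)\cdot v|^p .
\]
A star denotes the convex conjugate in $v$. If $\zeta\cdot\tau=0$, then $\rho^*(\zeta)=R^*(\zeta)$, and $\zeta\in\partial_v\rho(v)$ holds exactly when $\zeta\in\partial_vR(v)$ and $D\psi(\tau)\cdot v=0$. For bounded $z$,
\begin{equation}\label{eq:growth}
c|v|^p\leq\rho\leq C(1+|v|^p),\qquad\max\{0,C^{-1}|\zeta|^q-C\}\leq\rho^*\leq C|\zeta|^q .
\end{equation}
By convexity, $|\partial_v\rho|\leq C(1+|v|^{p-1})$ and $|\partial_\zeta\rho^*|\leq C(1+|\zeta|^{q-1})$. The continuity estimate in \ref{A2} holds for $\rho$. It holds for $\rho^*$ with the factor $1+|\zeta|^q$, since the supremum defining $\rho^*(\zeta)$ can be restricted to $|v|\leq C|\zeta|^{q-1}$.

\subsection{The solution concept}

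The initial data are $z_0\in Z_0$ and countably many closed Lipschitz curves $X_i^0$ with Burgers vectors $b_i$. Each has constant $\psi^{b_i}$-speed $L_i^0>0$, and $\sum_iL_i^0<\infty$. We put $T_0^b=\sum_{b_i=b}(X_i^0)_*\llbracket\T\rrbracket$. All boundaryless integral $1$-currents arise in this way.

\begin{definition}[Solution]\label{def:sol}
A \emph{solution} consists of material loops $(X_i,\ell_i,v_i)$ with $X_i(0)=X_i^0$, $\ell_i(0)\equiv L_i^0$ and $\beta$ independent of $i$, a curve $z\colon[0,\infty)\to Z_0$, and a measurable $y$ with $y(t)\in\cG(t,z(t))$ a.e. We require $\sum_i(\|v_i\|_p^p+\|\kappa_i\|_q^q)\in L^1_{\rm loc}([0,\infty))$ and the following.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The \emph{slip trajectories}, defined on $2$-forms $\alpha$ by
\[
\langle S^b,\alpha\rangle=\sum_{b_i=b}\int_0^\infty\!\!\int\big\langle(e_0+v_i)\wedge\tau_i,\alpha(t,X_i)\big\rangle\,\ell_i\d t,
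\]
are locally integral currents with $\partial S^b=-\delta_0\times T_0^b$.
\item\label{S2} For all $t$, \ $z(t)=z_0+\int_0^t\sum_i\int K^{b_i}(z,X_i)[v_i\wedge\tau_i]\,\ell_i\d r$.
\item\label{S3} With $F_i=B^{b_i}(t,z,y,X_i)\tau_i$, the flow rule $\kappa_i+F_i\in\partial_v\rho^{b_i}(z,X_i,\tau_i,v_i)$ holds a.e.\ on $\{\ell_i>0\}$.
\item\label{S4} For a.e.\ $t$ and all $i$, \ $\dot L_i=-\int\kappa_i\cdot v_i\,\ell_i$.
\end{enumerate}
\end{definition}

The total energy and the dissipation rate are
\[
E(t)=\bL(t)+\cI(t,z(t)),\quad \bL=\sum_iL_i,\qquad D(t)=\sum_i\int\big(R(v_i)+R^*(\kappa_i+F_i)\big)\ell_i .
\]
By \eqref{eq:semi}, $\cI$ is Lipschitz on bounded sets, so $\cI(t,z(t))$ is locally absolutely continuous. Using \eqref{eq:semi} with $t'=t\pm h$, together with \ref{S2} and \eqref{eq:force}, we find for a.e.\ $t$ that
\begin{equation}\label{eq:dI}
\frac{\mathrm d}{\mathrm dt}\cI(t,z(t))=\pi(t,z,y)-\sum_i\int B^{b_i}(t,z,y,X_i)\tau_i\cdot v_i\,\ell_i\quad\text{for \emph{every} }y\in\cG(t,z(t)).
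\end{equation}
Also $\dot\bL=\sum_i\dot L_i$ a.e., by Fubini's theorem on series of monotone functions. With \ref{S3}, \ref{S4} and \eqref{eq:mono}, every solution therefore satisfies $\dot E=\pi-D$ a.e.\ and
\begin{equation}\label{eq:EDI}
E(t)+\int_s^tD\leq E(s)+\int_s^t\pi\qquad\text{for all }0\leq s\leq t .
\end{equation}

The flow rule can be read off from the currents alone, without the labels.

\begin{proposition}[Flow rule for the currents]\label{prop:current}
For any solution, $S^b$ satisfies {\rm(NC)} and
\[
\kappa+B^b\tau\in\partial_vR^b\Big(z,x,\tau,\frac D{Dt}S^b\Big)\qquad\|S^b\|\text{-a.e.}
\]
Here $\tau\in\Sp^b$ orients $S^b(t)$, and $\kappa$ is the approximate derivative of $D\psi^b(\tau)$ along $S^b(t)$. If the initial decomposition is cancellation-free, then \eqref{eq:EDI} holds for $s=0$ and a.e.\ $t$ with $\bL$ and $D$ computed from the currents $S^b$.
\end{proposition}

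\begin{proof}
By \ref{L1} and \ref{L2}, $X_i$ has the approximate partial derivatives $v_i$ and $\tau_i\ell_i$ a.e.\ on $\{\ell_i>0\}$. By \cite[3.1.4, 3.1.8]{Fed}, almost all of this set is covered by countably many pieces on which $X_i$ is Lipschitz. We may assume that \ref{S3} holds everywhere on them. By the area formula, $S^b$ is carried by the images of the pieces under $(t,a)\mapsto(t,X_i(t,a))$. Rectifiable sets have the same tangent planes almost everywhere on their intersection. So $\|S^b\|$-a.e.\ point is the image of a point $(t,a)$ of some piece at which $(e_0+v_i)\wedge\tau_i$ is a positive multiple of $\vec S^b$.

This gives (NC) and $\tau=\tau_i$, and shows that $\frac D{Dt}S^b$ is the normal part of $v_i$. By locality of approximate derivatives, $\kappa=\kappa_i$ at almost all such points. The flow rule now follows from \ref{S3}. Finally, $S^b(t)=\sum_{b_i=b}X_i(t)_*\llbracket\T\rrbracket$ for a.e.\ $t$. Cancellation in this sum can only lower the line energy and, as $R,R^*\geq0$, the dissipation.
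\end{proof}

\subsection{Viscous loops}

We approximate each line by a viscous thread with stress $\sigma$. The viscosity turns the flow into an ordinary differential equation. Moving the labels with the energy flux $\sigma\cdot u$ then produces the monotonicity in \ref{L1}. We write $\Dt$ for the derivative along a curve with respect to $\psi$-length.

\begin{lemma}[Viscous loops]\label{lem:viscous}
Let $\eps>0$. Let $\rho_\eps(x,\tau,v)$ be smooth and convex in $v$ with $0\leq\rho_\eps\leq C(1+|v|^p)$, and let $B(x)$ be bounded and Lipschitz. Every $C^1$ immersion of $\T$ extends to a $C^1$ family of immersions $X(t)$, $t\geq0$, with continuous fields $u,\sigma$ that are $C^1$ in $a$, such that, with $\ell=\psi(\partial_aX)$ and $\tau=\partial_aX/\ell$,
\begin{gather}
\sigma=D\psi(\tau)+\eps^3\Dt u,\qquad\Dt\sigma+B(X)\tau=\zeta+\eps u,\qquad\zeta=D_v\rho_\eps(X,\tau,u),\label{eq:visc}\\
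\partial_tX=u-(\sigma\cdot u)\tau,\qquad\partial_t\ell=-g\ell,\qquad g=\zeta\cdot u+\eps|u|^2+\eps^3|\Dt u|^2-B(X)\tau\cdot u.\label{eq:label}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the motion.} Let $\gamma(\theta)$ be a $C^1$ immersion, $m=\psi(\partial_\theta\gamma)$ and $L=\int m\d\theta$. The functional
\[
u\mapsto\int\Big(\rho_\eps(\gamma,\tau,u)+\frac\eps2|u|^2+\frac{\eps^3}2|\Dt u|^2+D\psi(\tau)\cdot\Dt u-B(\gamma)\tau\cdot u\Big)m\d\theta
\]
has a unique minimizer $u[\gamma]\in H^1(\T)$. It solves \eqref{eq:visc} along $\gamma$, so $\sigma$ and $u$ are $C^1$. Testing with $u$ gives $\int(|u|^2+|\Dt u|^2)m\d\theta\leq C_\eps L$, and hence $\|u\|_\infty\leq C_\eps(1+L)$. Then \eqref{eq:visc} bounds $\Dt\sigma$, $\sigma$ and $\Dt u$ uniformly, in terms of $\eps$ and an upper bound for $L$.

For two nearby immersions, test the difference of the equations with the difference of the solutions. As $D_v\rho_\eps$ is monotone, $\gamma\mapsto u[\gamma]$ is locally Lipschitz from $C^1$ to $H^1$. By \eqref{eq:visc} it is then locally Lipschitz into $C^1$. So $\partial_t\gamma=u[\gamma]$ has a local solution in $C^1$. Along it $\partial_t\log m=D\psi(\tau)\cdot\Dt u$ and $\dot L\leq C_\eps L$. On bounded time intervals, therefore, $m$ stays away from $0$ and $\infty$ and $u$ is bounded in $C^1$. The solution is global.

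\emph{Step 2: the labels.} By \eqref{eq:visc}, $\partial_tm=D\psi(\tau)\cdot\partial_\theta u=\partial_\theta(\sigma\cdot u)-gm$. Lift $\theta$ to $\R$ and introduce the $C^1$ coordinate
\[
\lambda(t,\theta)=\int_0^\theta m\d\theta'+\int_0^t(\sigma\cdot u)(r,0)\d r .
\]
Then $\partial_t\lambda=\sigma\cdot u-G$ with $G=\int_0^\theta gm\d\theta'$. In this coordinate the equation $\dot\theta=-\sigma\cdot u/m$ reads $\dot\lambda=-G$, and $\partial G/\partial\lambda=g$ is continuous and bounded on bounded time intervals. So it has a unique $C^1$ flow $\theta(t,a)$ with $\theta(0,a)=a$, and by uniqueness $\theta(t,a+1)=\theta(t,a)+1$. For $X(t,a)=\gamma(t,\theta(t,a))$ we have $\ell=\partial_a[\lambda(t,\theta(t,a))]$, and \eqref{eq:label} follows.
\end{proof}

We now define the approximate solutions. Keep only the loops with $i\leq1/\eps$. Choose $C^1$ immersions of constant $\psi$-speed $L_i^{0,\eps}\leq2L_i^0$ that converge uniformly to $X_i^0$, with $L_i^{0,\eps}\to L_i^0$. Slightly perturbed inscribed polygons with rounded corners will do. Put $z^\eps(0)=z_0$.

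At time $t_n=n\eps$ put $z_n=z^\eps(t_n)$ and choose $y_n\in\cG(t_n,z_n)$. On $[t_n,t_{n+1}]$ move each loop by Lemma~\ref{lem:viscous} with $B=B^{b_i}(t_n,z_n,y_n,\cdot)$. For $\rho_\eps$ take the mollification of $\rho^{b_i}(z_n,x,\tau/\psi(\tau),v)$ in $(x,\tau,v)$ by an even kernel of small radius $\eps$. Then $\rho_\eps\geq c|v|^p$, and for bounded $z_n$,
\begin{equation}\label{eq:moll}
|\rho_\eps(x,\tau,v)-\rho(z_n,x,\tau,v)|\leq o(1)(1+|v|^p)\qquad\text{as }\eps\to0 .
\end{equation}
Continue $z^\eps$ by solving $\dot z^\eps=\sum_i\int K^{b_i}(z^\eps,X_i^\eps)[u_i^\eps\wedge\tau_i^\eps]\ell_i^\eps$. By \ref{A1} the solution exists and stays in $Z_0$. On $[t_n,t_{n+1})$ set $y^\eps=y_n$ and $\pi^\eps=\pi(t_n,z_n,y_n)$. Define $\bL^\eps$ and $E^\eps$ as before, and put
\[
D^\eps=\sum_i\int\big(\zeta_i^\eps\cdot u_i^\eps+\eps|u_i^\eps|^2+\eps^3|\Dt u_i^\eps|^2\big)\ell_i^\eps,\qquad
\Theta^\eps=\sum_i\int\big(|\zeta_i^\eps|^q+\eps|u_i^\eps|^2+\eps^3|\Dt u_i^\eps|^2\big)\ell_i^\eps .
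\]

\subsection{Energy estimates}

The energy controls the length, so no mass constraint is needed.

\begin{lemma}[Uniform bounds]\label{lem:bounds}
Fix $\bar t$. For small $\eps$ the curves $z^\eps$ are uniformly bounded and uniformly $1/q$-H\"older on $[0,\bar t]$, and there
\begin{gather}
E^\eps(t)+\int_s^tD^\eps\leq E^\eps(s)+\int_s^t\pi^\eps+o(1)\qquad(s\leq t),\label{eq:EDIeps}\\
\int_0^{\bar t}\Big(\Theta^\eps+\sum_i\int|u_i^\eps|^p\ell_i^\eps\Big)\d t\leq C,\qquad\partial_t\ell_i^\eps\leq\beta\ell_i^\eps,\qquad\ell_i^\eps\leq CL_i^0,\label{eq:bounds}
\end{gather}
with $C,\beta$ independent of $i$ and $\eps$.
\end{lemma}

\begin{proof}
Let $A$ be large. Work first up to the time, at most $\bar t$, when $\bL^\eps(t)+\int_0^t\sum_i\int|u_i^\eps|^p\ell_i^\eps$ reaches $A$. Then $J^\eps=\sum_i\int|u_i^\eps|\ell_i^\eps$ satisfies $\int_s^tJ^\eps\leq A(t-s)^{1/q}$, and $\|\dot z^\eps\|\leq CJ^\eps$. By \eqref{eq:label} and \eqref{eq:force}, on $(t_n,t_{n+1})$,
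\[
\dot\bL^\eps=-D^\eps-\langle\Xi(t_n,z_n,y_n),\dot z^\eps\rangle+O(\eps^{1/q}J^\eps).
\]
Integrate this, and add \eqref{eq:semi} over the steps contained in $[s,t]$. The increments $r_n$ in \eqref{eq:semi} satisfy $r_n=O(\eps^{1/q})$ and $\sum r_n=O(1)$. The incomplete steps at the ends contribute $O(\eps^{1/q})$. This proves \eqref{eq:EDIeps}, with an error depending on $A$.

By convexity $\zeta\cdot u\geq\rho_\eps(u)-\rho_\eps(0)\geq c|u|^p-o(1)$, and $\pi^\eps\leq C(E^\eps+C)+o(1)$ by \ref{A4}. Here $c$ and $C$ do not depend on $A$. For small $\eps$, Gronwall's lemma thus bounds the stopped quantity independently of $A$. If $A$ exceeds that bound, no stopping occurs before $\bar t$. The forces are then bounded, so $g\geq c|u|^p-C|u|-1\geq-\beta$. Finally $|\zeta|^q\leq C(1+|u|^p)$, and \eqref{eq:bounds} follows.
\end{proof}

\subsection{Compactness}

We consider one loop at a time and omit $i$. Split $\partial_tX^\eps=w^\eps+e^\eps$, where
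\[
w^\eps=u^\eps-(D\psi(\tau^\eps)\cdot u^\eps)\tau^\eps,\qquad e^\eps=-\eps^3(\Dt u^\eps\cdot u^\eps)\tau^\eps .
\]
By \eqref{eq:bounds} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:we}
\int_0^{\bar t}\!\!\int\big(|w^\eps|^p\ell^\eps+|\partial_t\ell^\eps|\big)\d t\leq C,\qquad\int_0^{\bar t}\!\!\int|e^\eps|\ell^\eps\d t\leq C\eps .
\end{equation}

\begin{proposition}[Compactness]\label{prop:compact}
Along a sequence $\eps\to0$, each approximate loop converges to a material loop $(X,\ell,v)$ in the following sense.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $t$ we have $\ell^\eps(t)\wsto\ell(t)$ in $L^\infty(\T)$. If $L(t)>0$, then $X^\eps(t)\to X(t)$ uniformly.
\item $w^\eps\ell^\eps\wto v\ell$ in $L^p((0,\bar t)\times\T)$.
\item If $L(t)>0$ and $\Theta^\eps(t)$ is bounded along a subsequence, then $t$ is good and $\sigma^\eps(t)\to D\psi(\tau(t))$ uniformly along that subsequence. Moreover $\int|\tau^\eps(t)-\tau(t)|^2\ell^\eps(t)\to0$ along the whole sequence.
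\item For every bounded continuous map $\Phi$ into a Banach space,
\[
\int_0^{\bar t}\!\!\int\big\|\Phi(t,a,X^\eps,\tau^\eps)-\Phi(t,a,X,\tau)\big\|^q\ell^\eps\d t\to0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
All extractions are diagonal in $i$ and $\bar t\in\mathbb N$.

(i) Apply Helly's theorem to $e^{-\beta t}\int_J\ell^\eps(t)$ for all rational arcs $J$. This gives $\ell(t)$ for every $t$. The representative $\ell(t,a)=\limsup_kk\int_a^{a+1/k}\ell(t)$ has the monotonicity in \ref{L1}.

Suppose $L(t)>0$. Then $L^\eps\geq c>0$ on $[0,t]$ for small $\eps$. The centre $x^\eps=\int X^\eps\ell^\eps/L^\eps$ satisfies
\[
L^\eps\dot x^\eps=\int\partial_tX^\eps\,\ell^\eps+\int(X^\eps-x^\eps)\,\partial_t\ell^\eps,\qquad|X^\eps-x^\eps|\leq CL^\eps .
\]
By \eqref{eq:we}, $X^\eps$ is bounded on $[0,t]\times\T$ and $\partial_t(X^\eps\ell^\eps)$ is bounded in $L^1$ there. By Helly's theorem again, we may assume that $X^\eps(t)\ell^\eps(t)$ converges weakly${}^*$ whenever $L(t)>0$.

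The maps $X^\eps(t)$ are equi-Lipschitz. Any uniform limit point $X$ satisfies $\psi(\partial_aX)\leq\ell(t)$, and $X\ell(t)$ is the weak${}^*$ limit just found. So two limit points agree a.e.\ on $\{\ell(t)>0\}$. Their derivatives agree a.e.\ on that set and vanish a.e.\ off it, so the limit points coincide. Where $L(t)=0$ we take $X$ and $\tau$ constant and $\kappa=0$.

(ii) Fix $t$ with $L(t)>0$. For $r\leq t$ we have $X^\eps(r)\ell^\eps(t)\wsto X(r)\ell(t)$. Since $\ell^\eps(t)\leq C\ell^\eps(r)\leq C$, the functions $w^\eps(r)\ell^\eps(t)$ are bounded in $L^p((0,t)\times\T)$, and $e^\eps(r)\ell^\eps(t)\to0$ in $L^1$. Hence $w^\eps(r)\ell^\eps(t)$ converges weakly to a function $V_t$ with
\[
(X(s')-X(s))\,\ell(t)=\int_s^{s'}V_t(r)\d r\qquad(s\leq s'\leq t).
\]
Thus $V_t=0$ where $\ell(t)=0$, and $V_t/\ell(t)$ is the weak time derivative of $X$ on $(0,t)\times\{\ell(t)>0\}$. These derivatives agree on overlaps. Using rational $t$, they define a Borel map $v$ with $V_t=v\,\ell(t)$ for all $t$. This is the identity in \ref{L2}. If $L(t)=0$, then $w^\eps(r)\ell^\eps(t)\to0$ in $L^1$ by H\"older's inequality.

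Now put $r^h=h\lceil r/h\rceil$. We have shown that $w^\eps(r)\ell^\eps(r^h)\wto v(r)\ell(r^h)$. By \eqref{eq:we},
\[
\int_0^{\bar t}\!\!\int|w^\eps|\,|\ell^\eps(r)-\ell^\eps(r^h)|\d r\leq C\Big(\int_0^{\bar t}\!\!\int|\ell^\eps(r)-\ell^\eps(r^h)|\d r\Big)^{1/q}\leq Ch^{1/q}.
\]
So any weak limit of $w^\eps\ell^\eps$ is within $Ch^{1/q}$ of $v(r)\ell(r^h)$ in $L^1$. As $h\to0$, $\ell(r^h)\to\ell(r)$ a.e., which proves (ii). By duality, $\iint|v|^p\ell\leq\liminf\iint|w^\eps|^p\ell^\eps$. This completes \ref{L2}.

(iii) At time $t$, along the subsequence,
\[
\partial_a\sigma^\eps=\big(\zeta^\eps+\eps u^\eps-B(X^\eps)\tau^\eps\big)\ell^\eps,\qquad\int\big(|\eps u^\eps|^2+|\sigma^\eps-D\psi(\tau^\eps)|^2\big)\ell^\eps\to0 .
\]
So the maps $\sigma^\eps$ are equicontinuous, and bounded since $L(t)>0$. Let $\sigma$ be a uniform limit point. For smooth $\varphi$ we get $|\int\sigma\cdot\partial_a\varphi|\leq C\|\varphi\|_{L^p(\ell(t))}$, so $\partial_a\sigma=\kappa\ell$ with $\kappa\in L^q(\ell(t))$.

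Also $\int\operatorname{dist}(\sigma,D\psi(\Sp))\,\ell=0$. As $\sigma$ is continuous and locally constant off the support of $\ell(t)\d a$, it takes all its values in $D\psi(\Sp)$. Write $\sigma=D\psi(\tau)$. Since $D\psi$ is bi-Lipschitz on $\Sp$, we may pass to the limit in $\partial_aX^\eps=\tau^\eps\ell^\eps$ and obtain $\partial_aX=\tau\ell$. Hence $t$ is good, and $\tau$ and $\sigma$ are determined by $X(t)$. Along the whole sequence, \eqref{eq:psi} gives
\[
c\int|\tau^\eps-\tau|^2\ell^\eps\leq L^\eps(t)-\int D\psi(\tau)\cdot\partial_aX^\eps\longrightarrow L(t)-\int D\psi(\tau)\cdot\tau\ell=0 .
\]
By Fatou's lemma $\liminf\Theta^\eps(t)<\infty$ for a.e.\ $t$, so \ref{L3} holds.

(iv) The inner integral is bounded. It tends to zero for a.e.\ $t$: by (i) and (iii) if $L(t)>0$, and because $L^\eps(t)\to0$ otherwise.
\end{proof}

\subsection{The limit \texorpdfstring{$\eps\to0$}{epsilon to 0}}

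The forces may oscillate in time and the velocities converge only weakly. We therefore pass to the limit in the energy inequality and recover the flow rule from the chain rule.

\begin{theorem}[Global existence]\label{thm:existence}
Assume {\rm\ref{A1}--\ref{A4}}. For all initial data there is a solution on $[0,\infty)$ in the sense of Definition~\ref{def:sol}.
\end{theorem}

\begin{proof}
Take the material loops of Proposition~\ref{prop:compact}. They satisfy $\sum_i\int_0^{\bar t}\|v_i\|_p^p\leq C$. By \eqref{eq:bounds},
\[
\sum_{i>j}\int_0^{\bar t}\!\!\int(1+|w_i^\eps|)\ell_i^\eps\d t\leq C\Big(\sum_{i>j}L_i^0\Big)^{1/q},
\]
so in Step 1 we may pass to the limit one loop at a time.

\emph{Step 1: the currents and the internal variable.} The pushforwards of $\llbracket(0,\infty)\times\T\rrbracket$ under the maps $(t,X_i^\eps)$, summed over $b_i=b$, are locally integral currents. Their masses and boundary masses are locally uniformly bounded. They are given by the formula in \ref{S1} with $w_i^\eps$ in place of $v_i$. By Proposition~\ref{prop:compact}(i), (ii), (iv) they converge to $S^b$. The closure theorem for integral currents gives \ref{S1}.

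Let $z$ solve \ref{S2} for the limit loops, which is possible by \ref{A1}. For each $t$,
\[
\int_0^t\!\!\int K(z,X_i^\eps)[w_i^\eps\wedge\tau_i^\eps]\ell_i^\eps\d r\longrightarrow\int_0^t\!\!\int K(z,X_i)[v_i\wedge\tau_i]\ell_i\d r\quad\text{in }Z .
\]
Indeed, by (iv) we may replace $X_i^\eps,\tau_i^\eps$ by $X_i,\tau_i$. Then approximate $K(z,X_i)[\,\cdot\wedge\tau_i]$ in $L^q$ by simple functions and use (ii). The convergence is uniform on $[0,\bar t]$ by equicontinuity. Thus $\|z^\eps(t)-z(t)\|\leq C\int_0^tJ^\eps\|z^\eps-z\|+o(1)$, and Gronwall's lemma gives $z^\eps\to z$ locally uniformly. In particular $z(t)\in Z_0$ and $E^\eps(t)\to E(t)$ for every $t$.

\emph{Step 2: the dissipation potential.} Write $D^\eps-\pi^\eps=\sum_i\int\rho_\eps(u_i^\eps)\ell_i^\eps+H^\eps$, where
\[
H^\eps=\sum_i\int\big(\rho_\eps^*(\zeta_i^\eps)+\eps|u_i^\eps|^2+\eps^3|\Dt u_i^\eps|^2\big)\ell_i^\eps-\pi^\eps\geq c\,\Theta^\eps-C .
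\]
For continuous $\varphi(t,a)$, \eqref{eq:moll} and the inequality $\rho(u^\eps)\geq\rho(w^\eps)$ give
\[
\rho_\eps(X^\eps,\tau^\eps,u^\eps)\geq\varphi\cdot w^\eps-\rho^*(z(t),X^\eps,\tau^\eps,\varphi)-o(1)(1+|u^\eps|^p).
\]
Integrate against $\ell^\eps$, use Proposition~\ref{prop:compact}, and take the supremum over $\varphi$. This yields $\liminf\int_s^t\!\int\rho_\eps(u^\eps)\ell^\eps\geq\int_s^t\!\int\rho(v)\ell$ for each loop. Put $H=\liminf H^\eps$. By \eqref{eq:EDIeps} and Fatou's lemma,
\begin{equation}\label{eq:limEDI}
E(t)+\int_s^t\Big(\sum_i\int\rho(v_i)\ell_i+H\Big)\d r\leq E(s)\qquad\text{for all }s\leq t .
\end{equation}

\emph{Step 3: the dual dissipation.} Fix $t$ with $H(t)<\infty$. By \ref{A3} there is a subsequence, depending on $t$, along which $H^\eps(t)\to H(t)$ and $y^\eps(t)\to y\in\cG(t,z(t))$. Along it $\pi^\eps(t)\to\pi(t,z,y)$, and the frozen matrices $B$ converge to $B^b(t,z,y,\cdot)$ locally uniformly. Let $F_i^y$ be the force belonging to $y$. If $L_i(t)>0$, then \eqref{eq:visc} and Proposition~\ref{prop:compact}(iii) show that $\zeta_i^\eps\ell_i^\eps\wsto(\kappa_i+F_i^y)\ell_i$ as measures on $\T$.

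For these loops use $\rho_\eps^*(\zeta^\eps)\geq\zeta^\eps\cdot\varphi-\rho_\eps(X^\eps,\tau^\eps,\varphi)$ with continuous $\varphi(a)$, pass to the limit, and take the supremum over $\varphi$. For all loops $\rho_\eps^*\geq-o(1)$, so Fatou's lemma applies to the sum over $i$. Hence
\begin{equation}\label{eq:H}
H(t)\geq\sum_i\int\rho^*(\kappa_i+F_i^y)\ell_i-\pi(t,z(t),y).
\end{equation}
In particular $\sum_i\|\kappa_i\|_q^q$ is locally integrable.

\emph{Step 4: the flow rule.} Identity \eqref{eq:dI} used only \ref{S2} and holds for every equilibrium. So we may apply it to the one found in Step 3. Differentiating \eqref{eq:limEDI} and inserting \eqref{eq:H}, we obtain for a.e.\ $t$
\[
\sum_i\Big(\dot L_i+\int\kappa_i\cdot v_i\,\ell_i\Big)+\sum_i\int\Big(\rho(v_i)+\rho^*(\kappa_i+F_i^y)-(\kappa_i+F_i^y)\cdot v_i\Big)\ell_i\leq0 .
\]
The terms of the first sum are nonnegative by Lemma~\ref{lem:chain}. The integrands in the second are nonnegative by the Fenchel--Young inequality. So all of them vanish, which gives \ref{S4} and \ref{S3}.

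The pairs $(t,y)$ with $y\in\cG(t,z(t))$ for which the second sum vanishes form a Borel set, and almost all of its sections are nonempty. The Jankov--von Neumann theorem \cite[18.1]{Kec} provides a Lebesgue measurable selection $y(t)$.
\end{proof}

\begin{remark}[Cutting and annihilation]
The loops may pass through one another. Overlapping arcs of opposite orientation count in $\bL$ although they cancel in $S^b$; Proposition~\ref{prop:current} holds regardless. Since Theorem~\ref{thm:existence} accepts arbitrary rectifiable loops, one may also cut, reconnect or cancel arcs at any locally finite set of times and restart.
\end{remark}

\section{Partial regularity and energy-dissipation balance}

Fix any solution and a horizon $\bar t$. Constants may depend on both, but not on the loop, and we again omit $i$. After discarding a null set, \ref{S3} and \ref{S4} hold and $\|v\|_p<\infty$ at all good times. Put $Q=\int\rho^*(\kappa+F)\ell$. Since $F$ and $L$ are bounded, \eqref{eq:growth} gives at good times
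\begin{gather}
-\dot L=\int\rho(v)\ell+Q-\int F\cdot v\,\ell\geq c\big(\|v\|_p^p+\|\kappa\|_q^q\big)-CL,\label{eq:rate}\\
\|\kappa\|_q^q\leq C\big(1+\min\{Q,\|v\|_p^p\}\big),\qquad Q\leq C\big(1+\|\kappa\|_q^q\big).\label{eq:Q}
\end{gather}
We measure the energy spent on a time interval by the additive quantity
\[
N(s,t)=L(s)-L(t)+C_0\int_s^tL .
\]
For $C_0$ large, \eqref{eq:mono} and \eqref{eq:rate} give
\begin{equation}\label{eq:N}
n(s,t)+\int_s^t\|\kappa\|_q^q\leq CN(s,t).
\end{equation}

\subsection{Decay of the dissipation}

We consider intervals $[t-h,t]\subset[0,\bar t]$ on which
\begin{equation}\label{eq:hyp}
N(t-h,t)\leq Mh,\qquad M\geq1 .
\end{equation}
The natural length scale is $\lambda_0=M^{1-p}$, and the scale-invariant parameter is $\delta=M^ph$. Note that
\[
Mh=\delta\lambda_0,\qquad h^{1/q}=\delta^{1/q}\lambda_0,\qquad M^{1/q}\lambda_0^{1/p}=1 .
\]

\begin{lemma}[Small tilt]\label{lem:tilt}
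Assume \eqref{eq:hyp} with $\delta$ sufficiently small, and $L(t-h/2)>0$. Then there is a good $s_0\in(t-h,t-h/2)$ with $\|\kappa(s_0)\|_q^q\leq CM$, and for all $s,s'\in[t-h,t]$,
\[
L(s)\geq c\lambda_0,\qquad\|X(s)-X(s')\|_\infty\leq C\delta^{p/(p+1)}\lambda_0 .
\]
If $s,s'$ are good and $\|\kappa\|_q^q\leq AM$ at both, then $\|\tau(s)-\tau(s')\|_\infty\leq C_A\delta^{1/(4p)}$.
\end{lemma}

\begin{proof}
The time $s_0$ exists by \eqref{eq:N}. At that time $\int\tau\ell=0$, so there are labels $a,a'$ with $D\psi(\tau(a))\cdot\tau(a')\leq0$. As $D\psi(\tau(a'))\cdot\tau(a')=1$, we get $c\leq\int|\kappa|\ell\leq\|\kappa\|_qL^{1/p}$. Thus $L(s_0)\geq c\lambda_0$. Moreover $|L(s)-L(s_0)|\leq C\delta\lambda_0$, which gives the first estimate. The second is \eqref{eq:sup} with $\lambda=\delta^{p/(p+1)}\lambda_0$.

For the last one, fix $a$ and take an arc $J$ starting at $a$ with $\int_J\ell(s)=\lambda:=\delta^{1/4}\lambda_0$. Then $\int_J\ell(s')=\lambda+O(\delta\lambda_0)$. At both times, the oscillation of $\tau$ on $J$ is at most $C\|\kappa\|_q\lambda^{1/p}\leq C_A\delta^{1/(4p)}$. So the chords of $X(s)$ and $X(s')$ over $J$ equal $\lambda\tau(s,a)$ and $\lambda\tau(s',a)$, up to errors $C_A\delta^{1/(4p)}\lambda$. The chords differ by at most $C\delta^{1/2}\lambda_0=C\delta^{1/4}\lambda$.
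\end{proof}

The next lemma is the main step. Its point is that $C_*$ does not depend on $\theta$: the dissipation rate cannot grow much as long as little energy is spent.

\begin{lemma}[Decay]\label{lem:decay}
There is $C_*\geq1$ with the following property. For every $\theta\in(0,\frac12)$ there is $\delta_\theta>0$ such that \eqref{eq:hyp}, $M^ph\leq\delta_\theta$ and $M\geq1/\delta_\theta$ imply
\[
N(t-\theta h,t)\leq C_*M\theta h .
\]
\end{lemma}

\begin{proof}
If $L(t-h/2)=0$, the left side vanishes. Otherwise take $s_0$ from Lemma~\ref{lem:tilt}. By \eqref{eq:Q}, $Q(s_0)\leq\Lambda:=C_1M$ for a constant $C_1\geq1$. Below, $o(1)$ denotes quantities that tend to zero uniformly as $\delta\to0$ and $M\to\infty$. Constants do not depend on $\theta$.

\emph{Step 1: a frozen metric.} Put $\rho_0(a,\cdot)=\rho(z(s_0),X(s_0,a),\tau(s_0,a),\cdot)$. For $V\in L^p(\ell(t))$ define
\[
\cR(V)=\int\rho_0(a,V)\,\ell(t),\qquad\gau(V)=\inf_{\mu>0}\mu\big(\Lambda+\cR(V/\mu)\big).
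\]
The weight is that of the \emph{final} time, so only surviving labels are seen. The functional $\gau$ is convex and positively $1$-homogeneous. Choosing $\mu=M^{-1/p}\|V\|_{L^p(\ell(t))}$ gives
\begin{equation}\label{eq:gauge}
0\leq\gau(V)\leq CM^{1/q}\|V\|_{L^p(\ell(t))}.
\end{equation}
Let $s\in[s_0,t]$ be good with $\|\kappa(s)\|_q^q\leq AM$, for a fixed $A$. By Lemma~\ref{lem:tilt} and the continuity of $z$, the potential $\rho$ at time $s$ satisfies
\begin{equation}\label{eq:freeze}
|\rho-\rho_0|(V)\leq o(1)(1+|V|^p),\qquad|\rho^*-\rho_0^*|(\zeta)\leq o(1)(1+|\zeta|^q).
\end{equation}
Call a good time $s\in[s_0,t]$ \emph{slow} if $Q(s)\leq\Lambda$, and \emph{fast} otherwise.

\emph{Step 2: at a slow time $s$,}
\begin{equation}\label{eq:slow}
L(s)-L(t)\leq\gau\big(X(t)-X(s)\big)+o(1)Mh .
\end{equation}
By \eqref{eq:Q}, $\|\kappa(s)\|_q^q\leq CM$, so \eqref{eq:freeze} applies. Removing $F$ from $Q(s)$ changes it by at most $C\int(1+|\kappa|^{q-1})\ell\leq CM^{1/p}$. Also $\ell(t)\leq(1+o(1))\ell(s)$ and $\rho_0^*\geq0$. Hence $\int\rho_0^*(\kappa(s))\ell(t)\leq(1+o(1))\Lambda$. With $U=X(t)-X(s)$, the Fenchel--Young inequality gives for every $\mu>0$
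\[
\int\kappa(s)\cdot U\,\ell(t)\leq(1+o(1))\,\mu\big(\Lambda+\cR(U/\mu)\big).
\]
Take the infimum over $\mu$, and note that $\gau(U)\leq CMh$ by \eqref{eq:gauge} and \eqref{eq:Lp}. The remaining term in \eqref{eq:subgrad} is at most
\[
CM^{1/q}\,\delta^{p/(p+1)}\lambda_0\,(\delta\lambda_0)^{1/p}=C\delta^{1/(p(p+1))}Mh .
\]
This proves \eqref{eq:slow}.

\emph{Step 3: at a fast time $r$,}
\begin{equation}\label{eq:fast}
\gau(v(r))+\dot L(r)\leq o(1)M .
\end{equation}
If $\|v(r)\|_p^p\geq AM$, then $\gau(v)\leq CA^{-1/q}\|v\|_p^p$ by \eqref{eq:gauge}. By \eqref{eq:rate} this is at most $-\dot L$, once the constant $A$ is fixed large enough. If instead $\|v(r)\|_p^p<AM$, then \eqref{eq:Q} allows us to use \eqref{eq:freeze}. Taking $\mu=1$ and using \eqref{eq:rate},
\[
\gau(v)\leq\Lambda+\cR(v)\leq Q+\int\rho(v)\ell(r)+o(1)M\leq-\dot L+CM^{1/p}+o(1)M .
\]

\emph{Step 4: conclusion.} Put $s_1=t-\theta h$. Let $s^*$ be the supremum of the slow times in $[s_0,s_1]$; there is one, namely $s_0$. Let $s\leq s^*$ be slow. By \ref{L2}, $X(s_1)-X(s)=\int_s^{s_1}v\d r$ in $L^p(\ell(t))$. Combining \eqref{eq:mono}, \eqref{eq:slow} and the sublinearity of $\gau$, we obtain
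\[
L(s_1)-L(t)\leq\gau\big(X(t)-X(s_1)\big)+\int_s^{s_1}\big(\gau(v)+\dot L\big)\d r+o(1)Mh .
\]
Let $s\to s^*$. Almost every time in $(s^*,s_1)$ is fast, so by \eqref{eq:fast} the limit of the integral is at most $o(1)Mh$. With \eqref{eq:gauge}, \eqref{eq:Lp} and \eqref{eq:N}, it follows that
\[
N(s_1,t)\leq C(M\theta h)^{1/q}N(s_1,t)^{1/p}+o(1)Mh+C\theta h .
\]
Choose $\delta_\theta$ so small that $o(1)\leq\theta$, and apply Young's inequality.
\end{proof}

\subsection{The set of singular times}

We call $t_0>0$ \emph{regular} if the following holds on an open interval $I\ni t_0$. All but finitely many $L_i$ vanish on $I$. Each remaining $L_i$ is positive and absolutely continuous on $I$. Its tangent $\tau_i$ has a continuous representative on $I\times\T$, and for \emph{every} $t\in I$ we have $\partial_aX_i(t)=\tau_i(t)\ell_i(t)$, with $X_i(t)$ a closed $C^1$ curve when parametrized by length. Let $\Sigma\subset[0,\infty)$ be the closed set of all other times.

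\begin{theorem}[Partial regularity and energy balance]\label{thm:regularity}
Assume {\rm\ref{A1}--\ref{A4}}. Every solution satisfies $\mathcal H^{1-1/p}(\Sigma)=0$, and
\[
E(t)+\int_s^tD=E(s)+\int_s^t\pi\qquad\text{whenever }[s,t]\cap\Sigma=\emptyset .
\]
\end{theorem}

\begin{proof}
The balance holds because $E$ is locally absolutely continuous off $\Sigma$ and $\dot E=\pi-D$ a.e. It remains to estimate $\Sigma$.

\emph{Step 1: iteration.} Fix $\theta\in(0,\frac12)$ with $C_*\leq\theta^{-1/(2p)}$. Put $\eps_0=\delta_\theta^{1/p}$ and $h_0=\delta_\theta^{p+1}$. Suppose $h\leq h_0$ and $N(t-h,t)\leq\eps_0h^{1/q}$. Then Lemma~\ref{lem:decay} applies with $M=(\delta_\theta/h)^{1/p}$. Since $C_*^p\theta\leq1$, it applies inductively to all pairs $(C_*^jM,\theta^jh)$. Hence
\begin{equation}\label{eq:morrey}
N(t-h',t)\leq C_h\,(h')^{1-1/(2p)}\qquad(0<h'\leq h).
\end{equation}
By Lemma~\ref{lem:tilt}, also $L(t)=0$ or $L(t)\geq c_h>0$.

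Let $\nu$ be the finite Lebesgue--Stieltjes measure on $(0,\bar t)$ of the nondecreasing function $t\mapsto\sum_iN_i(0,t)$. We claim that $t_0\in(0,\bar t)$ is regular if
\begin{equation}\label{eq:crit}
\nu([t_0-2h,t_0])<\eps_0h^{1/q}\quad\text{for some }h\leq h_0\text{ with }2h<t_0 .
\end{equation}
The inequality persists if the interval is extended slightly to the right. So \eqref{eq:morrey} holds for all loops and all $t$ in an interval $I$ around $t_0$. Each $L_i$ is then continuous on $I$. It either vanishes on $I$ or stays above $c_h$, and the latter happens for finitely many $i$. Consider such a loop.

\emph{Step 2: absolute continuity.} Let $s\in I$ be good and $h'$ small, with $s+h'\in I$. Since $1-\frac1{2p}>\frac1q$, we have $n(s,s+h')\leq(h')^{1/q}$. Then \eqref{eq:sup} with $\lambda=(h')^{1/q}$ gives $\|U\|_\infty\leq C(h')^{1/q}$. By \eqref{eq:subgrad} and \eqref{eq:Lp},
\[
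N(s,s+h')\leq C\|\kappa(s)\|_q(h')^{1/q}N(s,s+h')^{1/p}+Ch' .
\]
Thus $N(s,s+h')\leq Ch'(1+\|\kappa(s)\|_q^q)$. The difference quotients of the continuous monotone function $N(0,\cdot)$ are dominated on $I$ by an integrable function. So this function, and with it $L$, is absolutely continuous on $I$.

\emph{Step 3: the tangent.} For large $k$ put $h_k=2^{-k}$ and $M_k=C_hh_k^{-1/(2p)}$. By \eqref{eq:morrey}, condition \eqref{eq:hyp} holds for $(M_k,h_k)$ at every $t\in I$, with $\delta_k=Ch_k^{1/2}$. Choose good times $s_k(t)\in(t-h_k,t)$ with $\|\kappa(s_k(t))\|_q^q\leq CM_k$. By Lemma~\ref{lem:tilt},
\[
\|\tau(s_k(t))-\tau(s_{k+1}(t))\|_\infty+\|\tau(s_k(t))-\tau(s_k(t'))\|_\infty\leq Ch_k^{1/(8p)}\qquad\text{if }|t-t'|\leq h_k .
\]
So $\tau(s_k(t))$ converges uniformly to a map $\bar\tau(t)$, and $\bar\tau$ is continuous on $I\times\T$. Since $\ell(s_k)\to\ell(t)$ in $L^1$ and $X(s_k)\to X(t)$ uniformly, $\partial_aX(t)=\bar\tau(t)\ell(t)$.

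On an arc $J$ with $\int_J\ell(t)=0$, the oscillation of $\tau(s_k)$ is at most $CM_k^{1/q}(M_kh_k)^{1/p}=C\delta_k^{1/p}$. So $\bar\tau(t)$ is constant on $J$, and therefore a continuous function of length. This proves the claim.

\emph{Step 4: counting.} Let $\Sigma'=\Sigma\cap[0,\bar t/2]$. Criterion \eqref{eq:crit} fails at each positive point of $\Sigma'$. At such a point $\nu$ has infinite density, so $\Sigma'$ is Lebesgue null. Let $I_j=(t_j,t_j')$ be the bounded components of $\R\setminus\Sigma'$. Failure of \eqref{eq:crit} at $t_j'$ gives
\[
\nu((t_j,t_j'])\geq\eps_0\min\{|I_j|/2,h_0\}^{1/q}.
\]
Hence $\sum_j|I_j|^{1/q}<\infty$. Remove $I_1,\dots,I_m$ from the convex hull of $\Sigma'$. What remains is a finite cover of $\Sigma'$ by intervals. As $\Sigma'$ is null, the length of each is the sum of the $|I_j|$ that it contains. By subadditivity, the $1/q$-th powers of these lengths add up to at most $\sum_{j>m}|I_j|^{1/q}$, which tends to zero. Thus $\mathcal H^{1/q}(\Sigma')=0$, and $\bar t$ was arbitrary.
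\end{proof}

\section{Large-strain elasto-plasticity}\label{sec:large}

We now couple the lines to a deforming crystal. The kinematics are those of \cite{HR}, in the volume-preserving form used in \cite{Rin}.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $r>3$, and $\mathcal B\subset\R^3\setminus\{0\}$ finite. A deformation $y\in W^{1,r}(\Omega;\R^3)$ is admissible if it equals a given $y_D$ on a fixed part of $\partial\Omega$ of positive area. For a plastic distortion $P$ the energy is
\[
\cE(t,y,P)=\int_\Omega W_e(\nabla yP^{-1})+W_h(P)\d x-\langle f(t),y\rangle .
\]
We assume the following.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W_e\geq0$ is a convex lower semicontinuous function of the minors, with $W_e(A)\geq c|A|^r-C$. It is finite and $C^1$ where $\det A>0$, and infinite elsewhere. Also $\int_\Omega W_e(\nabla y_D)\d x<\infty$.
\item\label{W2} The Mandel stress $\mathsf M(A)=A^TDW_e(A)$ satisfies $|\mathsf M(A)|\leq C(1+W_e(A))$, and $|\mathsf M(AG)-\mathsf M(A)|\leq\omega(|G-\mathrm{Id}|)(1+W_e(A))$ for $G$ near $\mathrm{Id}$.
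\item\label{W3} $f\in C^1([0,\infty);W^{1,1}(\Omega;\R^3)^*)$, and the hardening energy $W_h\geq0$ is $C^1$. If $f\not\equiv0$, then $W_h(P)\geq c|P|^m-C$ for some $m>r/(r-1)$.
\end{enumerate}
An example is $W_e(A)=c_1|A|^r+c_2/\det A$ with $c_1,c_2>0$. The core profile $\eta$ is a compactly supported Lipschitz function, and $\Pi_e$ denotes the orthogonal projection onto $e^\perp$. We take
\[
Z=C(\overline\Omega;\R^{3\times3}),\qquad Z_0=\{P\in Z:\det P\equiv1\},\qquad Y=C(\overline\Omega;\R^3).
\]

\begin{theorem}[Rate-dependent large-strain evolutions]\label{thm:large}
Assume {\rm\ref{W1}--\ref{W3}}, let $\psi^b$ be line tensions, and let $R^b$ satisfy {\rm\ref{A2}}. Let $P_0\in Z_0$, and let $T_0^b$ be boundaryless integral $1$-currents in $\R^3$. Then there are deformations $y(t)$, a curve $P\in W^{1,p}_{\rm loc}([0,\infty);Z)$ in $Z_0$ with $P(0)=P_0$, and locally integral space-time currents $S^b$ with {\rm(NC)} and $\partial S^b=-\delta_0\times T_0^b$, such that for a.e.\ $t>0$:
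\begin{enumerate}[label=\rm(\roman*)]
\item $y(t)$ minimizes $\cE(t,\cdot,P(t))$ among admissible deformations.
\item With the slip rates $\gamma^b=\big(\frac D{Dt}S^b\times\overrightarrow{S^b(t)}\big)\|S^b(t)\|$,
\[
\dot P=\sum_{b\in\mathcal B}b\otimes\Pi_{P^{-1}b}(\eta*\gamma^b).
\]
\item The flow rule $\kappa+\tau\times h^b\in\partial_vR^b\big(P,x,\tau,\frac D{Dt}S^b\big)$ holds $\|S^b(t)\|$-a.e., where
\[
h^b(x)=\int_\Omega\eta(x'-x)\,\Pi_{P^{-1}b}\Big[\big(\mathsf M(\nabla yP^{-1})P^{-T}-DW_h(P)\big)^Tb\Big]\d x' .
\]
\end{enumerate}
The evolution is a solution in the sense of Definition~\ref{def:sol}. In particular it satisfies \eqref{eq:EDI} and the conclusions of Theorem~\ref{thm:regularity}.
\end{theorem}

\begin{proof}
We verify \ref{A1}, \ref{A4} and \ref{A3}, in this order.

\emph{Coupling.} Choose $\chi\in C_c^1((0,\infty))$ with $\chi(1)=1$, and set
\[
K^b(P,x)[v\wedge\tau]=\chi(\det P)\,\eta(\cdot-x)\,b\otimes\Pi_{P^{-1}b}(v\times\tau).
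\]
This map is bounded, and Lipschitz for bounded $P$. The set $Z_0$ is invariant because $P^{-T}:(b\otimes g)=P^{-1}b\cdot g$ vanishes for $g\perp P^{-1}b$.

\emph{Energy.} Differentiating along $A(\mathrm{Id}+\lambda(G-\mathrm{Id}))$ and using \ref{W2}, we find for $G$ near $\mathrm{Id}$ that
\begin{equation}\label{eq:taylor}
|W_e(AG)-W_e(A)-\mathsf M(A):(G-\mathrm{Id})|\leq|G-\mathrm{Id}|\,\omega(|G-\mathrm{Id}|)(1+W_e(A)).
\end{equation}
Every $G$ in a compact subset of the connected group $\{\det>0\}$ is a product of boundedly many factors near $\mathrm{Id}$. So $1+W_e(AG)\leq C(1+W_e(A))$ for such $G$. Hence $\cE(t,y_D,P)$ is bounded on bounded subsets of $[0,\infty)\times Z_0$.

For $P\in Z$ with $\det P>0$, the functional $\cE(t,\cdot,P)$ is coercive. It is weakly lower semicontinuous on $W^{1,r}$ by the weak continuity of minors \cite{Ball}. Let $\cI(t,P)$ be its minimum and $\cG(t,P)$ the set of minimizers, and define
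\[
\pi=-\langle\dot f(t),y\rangle,\qquad\langle\Xi,H\rangle=\int_\Omega\big(DW_h(P)-\mathsf M(\nabla yP^{-1})P^{-T}\big):H\d x .
\]
For bounded $(t,P)$ with $P\in Z_0$, the minimizers are bounded in $W^{1,r}$, and $\cI,\pi,\Xi$ are bounded. Apply \eqref{eq:taylor} with $G=P(P')^{-1}$. For $y\in\cG(t,P)$ and any $P'\in Z$ near $P$ this gives
\begin{equation}\label{eq:expand}
\cE(t',y,P')=\cI(t,P)+\pi\,(t'-t)+\langle\Xi,P'-P\rangle+o\big(|t'-t|+\|P'-P\|\big),
\end{equation}
uniformly on bounded sets. This proves \eqref{eq:semi} for small increments; for the others it follows from boundedness.

If $f\not\equiv0$, then $\frac1r+\frac1m<1$. From $|\nabla y|\leq|\nabla yP^{-1}||P|$ and the inequalities of Young and Poincar\'e we get, for $t\leq\bar t$,
\[
|\langle f,y\rangle|+|\langle\dot f,y\rangle|\leq\frac12\int_\Omega W_e(\nabla yP^{-1})+W_h(P)\d x+C .
\]
This is trivial if $f\equiv0$, and it gives the remaining bounds in \ref{A4}.

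\emph{Equilibria.} Let $(t_n,P_n)\to(t,P)$ and $y_n\in\cG(t_n,P_n)$. A subsequence converges weakly in $W^{1,r}$, hence in $Y$, to an admissible $y$. Along it $\pi_n$ converges to $-\langle\dot f(t),y\rangle$. Fix $H\in Z$ and a small $\lambda\geq0$. By lower semicontinuity, \eqref{eq:expand} and the continuity of $\cI$,
\[
\cE(t,y,P+\lambda H)\leq\liminf_n\cE(t,y_n,P+\lambda H)\leq\cI(t,P)+\lambda\liminf_n\langle\Xi_n,H\rangle+o(\lambda).
\]
Taking $\lambda=0$ shows $y\in\cG(t,P)$. Now expand the left side by \eqref{eq:expand} and let $\lambda\downarrow0$. This gives $\langle\Xi,H\rangle\leq\liminf_n\langle\Xi_n,H\rangle$. Replacing $H$ by $-H$, we obtain $\Xi_n\wsto\Xi$, and \ref{A3} holds.

With these choices, \eqref{eq:force} reads $F\cdot v=h^b\cdot(v\times\tau)$, that is, $F=\tau\times h^b$. Apply Theorem~\ref{thm:existence} to a cancellation-free decomposition of the $T_0^b$. By \ref{S1} and (NC), $\gamma^b$ is the sum over $b_i=b$ of the images of the measures $(v_i\times\tau_i)\ell_i\d a$. So (ii) is \ref{S2}, and (iii) is Proposition~\ref{prop:current}.
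\end{proof}

\begin{thebibliography}{MRS18}

\bibitem[AG92]{AG} S.~J. Altschuler and M.~A. Grayson, \emph{Shortening space curves and flow through singularities}, J. Differential Geom. 35 (1992), 283--298.

\bibitem[AGS08]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[Ang91]{Ang} S.~Angenent, \emph{Parabolic equations for curves on surfaces II}, Ann. of Math. 133 (1991), 171--215.

\bibitem[Bal77]{Ball} J.~M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Ration. Mech. Anal. 63 (1977), 337--403.

\bibitem[BC06]{BC} V.~V. Bulatov and W.~Cai, \emph{Computer Simulations of Dislocations}, Oxford University Press, 2006.

\bibitem[BDR25]{BDR} P.~Bonicatto, G.~Del Nin and F.~Rindler, \emph{Transport of currents and geometric Rademacher-type theorems}, Trans. Amer. Math. Soc. 378 (2025).

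\bibitem[\v{C}KR26]{CKR} A.~\v{C}e\v{s}\'ik, M.~Kampschulte and F.~Rindler, \emph{Rate-dependent gradient flows of integral currents via varicurrents}, arXiv:2611.05005.

\bibitem[Dec97]{Dec} K.~Deckelnick, \emph{Weak solutions of the curve shortening flow}, Calc. Var. Partial Differential Equations 5 (1997), 489--510.

\bibitem[Fed69]{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[FGW20]{FGW} I.~Fonseca, J.~Ginster and S.~Wojtowytsch, \emph{On the motion of curved dislocations in three dimensions: simplified linearized elasticity}, arXiv:2003.07876.

\bibitem[FM06]{FM} G.~Francfort and A.~Mielke, \emph{Existence results for a class of rate-independent material models with nonconvex elastic energies}, J. Reine Angew. Math. 595 (2006), 55--91.

\bibitem[HR22]{HR} T.~Hudson and F.~Rindler, \emph{Elasto-plastic evolution of single crystals driven by dislocation flow}, Math. Models Methods Appl. Sci. 32 (2022), 851--910.

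\bibitem[Hud18]{Hud} T.~Hudson, \emph{An existence result for Discrete Dislocation Dynamics in three dimensions}, arXiv:1806.00304.

\bibitem[Ilm94]{Ilm} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no.~520.

\bibitem[Kec95]{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Ler34]{Ler} J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem[MRS13]{MRS13} A.~Mielke, R.~Rossi and G.~Savar\'e, \emph{Nonsmooth analysis of doubly nonlinear evolution equations}, Calc. Var. Partial Differential Equations 46 (2013), 253--310.

\bibitem[MRS18]{MRS18} A.~Mielke, R.~Rossi and G.~Savar\'e, \emph{Global existence results for viscoplasticity at finite strain}, Arch. Ration. Mech. Anal. 227 (2018), 423--475.

\bibitem[Rin23]{RinBV} F.~Rindler, \emph{Space-time integral currents of bounded variation}, Calc. Var. Partial Differential Equations 62 (2023).

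\bibitem[Rin24]{Rin} F.~Rindler, \emph{Energetic solutions to rate-independent large-strain elasto-plastic evolutions driven by discrete dislocation flow}, J. Eur. Math. Soc. (2024).

\bibitem[Sch76]{Sch} V.~Scheffer, \emph{Turbulence and Hausdorff dimension}, in: Turbulence and Navier--Stokes Equations, Lecture Notes in Math. 565, Springer, 1976, 174--183.

\end{thebibliography}

\end{document}
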